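\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{para}[1]{\begin{subsec}\textbf{#1.}\ }{\end{subsec}}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@thm\makeatother

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\hFib}{hFib}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\colim}{colim}

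\begin{document}

\title[Local-to-global spectral sequences]
{A short construction of the local-to-global spectral sequences
for diagram cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cohomology of diagrams, local cohomology, bar construction,
spectral sequences}
\maketitle

\section{Introduction}\label{sint}

The cohomology of a diagram $X:I\to\cC$, with coefficients in a diagram $Y$ of
abelian group objects, consists of the homotopy groups of the derived space of
maps from $X$ to $Y$. Examples include the cohomology of a pair, Bredon
cohomology, and the obstruction groups for realizing diagrams of
$\Pi$-algebras. In \cite{BJT}, Blanc, Johnson and Turner gave three spectral
sequences which assemble these groups from smaller pieces of the diagram.
This note gives a short construction of all three.

\begin{para}{Omitting an object}
Most of the work in \cite{BJT} concerns the third spectral sequence, in which
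the objects of $I$ are removed in an arbitrary order. Removing an internal
object need not preserve cofibrancy, and restriction of strict mapping spaces
need not be a fibration. This is handled in \cite[\S\S5--8]{BJT} by an
auxiliary tower, which is studied by several inductions on factorizations of
arrows.

We use homotopy coherent maps instead, for which restriction is always a
fibration. To find its fiber we \emph{resolve both variables}, replacing $X$ by
its bar construction and $Y$ by its cobar construction. Omitting an object then
gives a strict pullback square. One corner is the local cohomology, and the map
to it is a fibration by a single application of Quillen's axiom SM7.
\end{para}

\begin{para}{The spectral sequences}\label{sss}
Let $\cC$ be a simplicial model category, $I$ a small category, and
$Z\in\cC^I$. Let $X\in\cC^I/Z$ be objectwise cofibrant, and let $Y\in\cC^I/Z$
be an abelian group object which is objectwise fibrant over $Z$. As in
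\cite{BJT}, $H^s$ stands for $\pi_s$ of the derived mapping space. Call $I$
\emph{directed} if no composite of one or more non-identity arrows is an
endomorphism. This holds, in particular, if $I$ has a degree function to $\ZZ$
which every non-identity arrow lowers.

For the first two theorems, let $(I_t)_{t\in\ZZ}$ be any increasing sequence of
subcategories with union $I$.

\begin{thma}
There is a natural spectral sequence
\[
E^1_{s,t}=H^s((X/Z)|_{I_t};\,\omega_t)\ \Longrightarrow\ H^s(X/Z;Y).
\]
If $I$ has a degree function and $I_t$ is the full subcategory on the objects
of degree at most $t$, then
$E^1_{s,t}\cong\prod_{\deg j=t}H^s(X_j/Z_j;\,\phi_j)$.
\end{thma}

Here $\omega_t$ is the map from $Y|_{I_t}$ to its homotopy completion at
$I_{t-1}$. Its value $\phi_j$ at $j$ maps $Y_j$ to the homotopy limit, over
$Z_j$, of the objects below it (see Definition \ref{drel}).

\begin{thmb}
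There is a natural spectral sequence
\[
E^1_{s,t}=H^s(\eta_t;\,Y)\ \Longrightarrow\ H^s(X/Z;Y),
\]
where $\eta_t$ is the map to $X|_{I_t}$ from the homotopy left Kan extension of
$X|_{I_{t-1}}$.
\end{thmb}

\begin{thmc}
Let $I$ be directed and countable, let $c_1,c_2,\dotsc$ be any ordering of its
objects, and let $I_t$ be the full subcategory on $c_1,\dotsc,c_t$. There is a
natural first quadrant spectral sequence
\[
E^1_{s,t}=\begin{cases}
\pi_{s+1}\cH^{I_t}_{c_t}& t\geq1\\
\prod_{i\in I}H^s(X_i/Z_i;Y_i)& t=0
\end{cases}
\quad\Longrightarrow\ H^s(X/Z;Y).
\]
\end{thmc}

Here $\cH^{I_t}_{c_t}$ is the local cohomology at $c_t$, formed in $I_t$
(Definition \ref{dloc}). Theorem \ref{tloc} is a more general version.

As in \cite{BJT}, the symbol $\Longrightarrow$ refers to the homotopy spectral
sequence of a tower of fibrations whose limit is the derived mapping space. It
converges whenever the filtration is finite. Grading and convergence are
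discussed in \S\ref{sindex}.
\end{para}

\begin{remark}\label{rstate}
These are Theorems A, B and C of \cite{BJT} (Theorems 4.5, 4.7 and 8.7 there).
We do not need $\cC$ to be a category of simplicial algebras, $Z$ to be
fibrant, or $I$ to be connected or locally finite.

The printed statement of Theorem C suppresses two features of the tower used in
its proof \cite[\S5.14]{BJT}. Local cohomology is formed in the truncated
category $I_t$, and the bottom of the tower contributes a column. We have
displayed both, because the statement is false if either is dropped
(Example \ref{eneed}).
\end{remark}

\begin{para}{Other approaches}
Coherent maps and the bar and cobar constructions go back to Bousfield and Kan
\cite{BK}, Dwyer and Kan \cite{DK}, and Cordier and Porter \cite{CP}. Nothing in
Section \ref{sdiag} is new. The strict pullback in Proposition \ref{psquare} is
the usual inductive step of Reedy theory (cf.\ \cite{RV,Sh}).

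Derived forms of that square are also known. The closest is due to G\"oppl
\cite{Go}, who treats the removal of an object for diagrams of simplicial sets
by decomposing the source diagram and comparing homotopy fibers. Haine, Ramzi
and Steinebrunner \cite[\S5.4]{HRS} obtain a latching--matching description of
functor $\infty$-categories from a computation of mapping spaces in pushouts of
$\infty$-categories. What we add is a direct proof, valid over any $Z$ in any
$\cC$, which needs neither an induction on the source nor such a computation.
None of the results of \cite{BJT,Go,HRS} is used. For an analogue of Theorem B
for orbit categories, see Blanc and Sen \cite{BS}.
\end{para}

\begin{para}{Organization}
Section \ref{sdiag} recalls coherent maps, and Section \ref{stow} sets up the
tower which underlies all three theorems. Theorems A and B are proved in
Section \ref{strunc}. Section \ref{sloc} contains the pullback square, and
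Section \ref{sthird} deduces Theorem C.
\end{para}

\section{Diagrams and their cohomology}\label{sdiag}

In this section $I$ is any small category, and all diagrams lie over $Z$.

\begin{para}{Conventions}\label{sconv}
Model categories have all small limits and colimits. For a subcategory
$J\subseteq I$, let $\map_J(X,Y)$ be the simplicial set of maps $X|_J\to Y|_J$
over $Z|_J$. For an object $i$, let $\map_i$ denote the mapping space of
$\cC/Z_i$. An arrow $g:i\to j$ lets us regard an object $V$ over $Z_i$ as an
object over $Z_j$, and $\map_j(V,W)=\map_i(V,g^*W)$ for
$g^*W:=Z_i\times_{Z_j}W$.

We use the following standard facts (see \cite{Hi}, and \cite[\S4.5]{Ri} for the
last one).
\begin{enumerate}
\item[(i)] Axiom SM7: for a cofibration $\psi:L\to V$ and a fibration
$\rho:W\to M$, the map from $\map(V,W)$ to the space of commuting squares
\[
\Sq(\psi,\rho):=\map(L,W)\times_{\map(L,M)}\map(V,M)
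\]
is a fibration. On cofibrant sources and fibrant targets, $\map(-,-)$ preserves
weak equivalences.
\item[(ii)] For fibrant objects, pullbacks along fibrations and limits of towers
of fibrations preserve weak equivalences.
\item[(iii)] If an augmented simplicial object has an extra degeneracy, the map
from its realization to the augmentation is a simplicial homotopy equivalence,
hence a weak equivalence. The dual holds for $\Tot$.
\end{enumerate}
\end{para}

\begin{defn}\label{dcoh}
For a chain $\alpha=(j_0\to\dots\to j_n)$ in $J$, put
$D(\alpha):=\map_{j_n}(X_{j_0},Y_{j_n})$. The space of \emph{coherent maps} on
$J$ is
\[
T_J(X,Y):=\Tot\Big([n]\mapsto\prod_{\alpha=(j_0\to\dots\to j_n)}D(\alpha)\Big).
\]
The cosimplicial operators come from those of the nerve of $J$. The first coface
also precomposes with $X(j_0\to j_1)$, and the last postcomposes with
$Y(j_{n-1}\to j_n)$.

The \emph{bar} and \emph{cobar constructions} on $J$ are the $I$-diagrams
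\begin{align*}
\theta_JX(i)&:=\Big|\,[n]\mapsto\coprod_{j_0\to\dots\to j_n\to i}X_{j_0}\Big|,\\
\sigma_JY(i)&:=\Tot\Big([n]\mapsto
\prod_{i\to j_0\to\dots\to j_n}Z_i\times_{Z_{j_n}}Y_{j_n}\Big).
\end{align*}
Both are formed in $\cC/Z_i$. The chain $j_0\to\dots\to j_n$ lies in $J$, and the
remaining arrow lies in $I$. These are the Bousfield--Kan homotopy colimit over
$J/i$ and homotopy limit over $i/J$, so $\theta_J$ and $\sigma_J$ are the homotopy
Kan extensions from $J$. They come with natural maps $\eta_J:\theta_JX\to X$ and
$\omega_J:Y\to\sigma_JY$, compatible with inclusions of subcategories.
\end{defn}

\begin{lemma}\label{lbar}
Let $K\subseteq J\subseteq I$ be subcategories.
\begin{enumerate}
\item[(a)] There are isomorphisms, natural in $X$, $Y$ and $J$,
\[
\map_I(\theta_JX,Y)\cong T_J(X,Y)\cong\map_I(X,\sigma_JY).
\]
\end{enumerate}
For objectwise cofibrant $X$ and objectwise fibrant $Y$ we also have:
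\begin{enumerate}
\item[(b)] The map $\theta_KX\to\theta_JX$ is an objectwise cofibration, and
$\sigma_JY\to\sigma_KY$ is an objectwise fibration. (So, taking $K=\emptyset$,
$\theta_JX$ is objectwise cofibrant and $\sigma_JY$ is objectwise fibrant.)
Restriction $T_J(X,Y)\to T_K(X,Y)$ is a fibration. It is a trivial fibration if
$D(\alpha)$ is contractible for every chain $\alpha$ of $J$ not in $K$.
\item[(c)] $T_J$ takes objectwise weak equivalences between such diagrams, in
either variable, to weak equivalences.
\item[(d)] If $J$ is full, $\eta_J$ and $\omega_J$ are weak equivalences at each
object of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Evaluation at $j$ has simplicial left and right adjoints
\[
F_jV(i)=\coprod_{j\to i}V,\qquad G_jW(i)=\prod_{g:i\to j}g^*W.
\]
The $n$-th terms in the definitions of $\theta_JX$ and $\sigma_JY$ are
$\coprod_\alpha F_{j_n}X_{j_0}$ and $\prod_\alpha G_{j_0}(\alpha^*Y_{j_n})$, where
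$\alpha^*$ is pullback along the composite of $\alpha$. By adjunction,
\[
\map_I(F_{j_n}X_{j_0},Y)=D(\alpha)=\map_I(X,G_{j_0}(\alpha^*Y_{j_n})).
\]
Now take products over $\alpha$ and apply $\Tot$.

(b), (c) A $k$-simplex of $T_J(X,Y)$ is a compatible family of maps
$\Delta^n\times\Delta^k\to D(\alpha)$. On a degenerate chain the map is
determined by a shorter chain. On a non-degenerate chain, the shorter chains
prescribe exactly its restriction to $\partial\Delta^n\times\Delta^k$. Thus
$T_J(X,Y)$ is the limit of a tower starting at $T_K(X,Y)$, whose $n$-th step is a
base change of
\[
\prod_\alpha D(\alpha)^{\Delta^n}\longrightarrow
\prod_\alpha D(\alpha)^{\partial\Delta^n}.
\]
Here $\alpha$ runs over the non-degenerate $n$-chains of $J$ not in $K$. Each
$D(\alpha)$ is a Kan complex, so this map is a fibration, and it is trivial if
the $D(\alpha)$ are contractible. Taking $K=\emptyset$, we get (c) from facts (i)
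and (ii). The same tower, with the fibrant objects $Z_i\times_{Z_{j_n}}Y_{j_n}$
in place of $D(\alpha)$, applies to $\sigma_JY(i)$. The case of $\theta_JX(i)$ is
dual.

(d) For $i\in J$, the arrow $j_n\to i$ lies in $J$, so appending the identity of
$i$ is an extra degeneracy. Apply fact (iii), and argue dually for $\omega_J$.
\end{proof}

\begin{para}{Strict Kan extensions}\label{skan}
Restriction to $J$, followed by strict left or right Kan extension over $Z$,
gives functors
\[
\zeta_JV(i)=\colim_{j\to i}V_j,\qquad \xi_JW(i)=\lim_{g:i\to j}g^*W_j,
\]
indexed by $J/i$ and $i/J$, with
$\map_I(\zeta_JV,W)=\map_J(V,W)=\map_I(V,\xi_JW)$. If $J$ is full, they do not
change the values on $J$.

Suppose $J$ is full, and apply Lemma \ref{lbar}(a) once in $I$ and once in $J$.
We find that $\map_I(V,\sigma_JY)\to\map_J(V,\sigma_JY)$ is an isomorphism for
every $V$, since both sides are $T_J(V,Y)$. By the Yoneda lemma and its dual,
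\begin{equation}\label{ekan}
\sigma_JY\cong\xi_J\sigma_JY,\qquad \zeta_J\theta_JX\cong\theta_JX.
\end{equation}
\end{para}

From now on $X$ and $Y$ are as in \S\ref{sss}. The functors $T_J(X,-)$,
$\sigma_J$ and $\xi_J$ preserve products. Hence all the mapping spaces below are
simplicial abelian groups, and the maps between them are homomorphisms. We set
\[
H^s(X/Z;Y):=\pi_sT_I(X,Y).
\]
This makes sense even when $\cC^I$ has no model structure. The next lemma shows
that it agrees with the definition in \cite{BJT}, for both the projective
structure and the Reedy structure used there.

\begin{lemma}\label{lcomp}
Suppose $\cC^I$ has a simplicial model structure in which the weak equivalences,
and either the fibrations or the cofibrations, are the objectwise ones. If $X$
is cofibrant and $Y$ is fibrant in $\cC^I/Z$, then $\map_I(X,Y)\to T_I(X,Y)$ is a
weak equivalence.
\end{lemma}

\begin{proof}
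Suppose the fibrations are objectwise. Then $G_j$ preserves trivial fibrations,
so $X$ is objectwise cofibrant. By Lemma \ref{lbar}, $\omega_I:Y\to\sigma_IY$ is a
weak equivalence of fibrant objects, and the map in question is
$\map_I(X,\omega_I)$. In the other case argue dually, using $\eta_I$.
\end{proof}

\section{The restriction tower}\label{stow}

We abbreviate $T_J(X,Y)$ to $T_J$.

\begin{prop}\label{ptow}
Let $(K_t)_{t\in\ZZ}$ be an increasing sequence of subcategories with union $I$.
Then $(T_{K_t})_t$ is a tower of fibrations of simplicial abelian groups with
limit $T_I$. Its homotopy spectral sequence has the form
\[
E^1_{s,t}=\pi_s\hFib(T_{K_t}\to T_{K_{t-1}})\ \Longrightarrow\ H^s(X/Z;Y),
\]
with $d^r:E^r_{s,t}\to E^r_{s-1,t+r}$.
\end{prop}

\begin{proof}
The maps are fibrations by Lemma \ref{lbar}(b). The limit is $T_I$ because every
chain of $I$ lies in some $K_t$.
\end{proof}

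\begin{para}{Grading and convergence}\label{sindex}
The terms are indexed by $s\geq0$, and they vanish when $K_t=K_{t-1}$. So they
occupy a quadrant if the filtration is eventually constant at either end, and
the first quadrant if $K_t=\emptyset$ for $t<0$. As with any tower of spaces,
differentials can leave the row $s=0$ (cf.\ \cite[IX, \S4]{BK}). One obtains an
exact couple of abelian groups by placing the cokernel of
$\pi_0T_{K_t}\to\pi_0T_{K_{t-1}}$ in position $(-1,t)$ to receive them.

Suppose $K_t=\emptyset$ for $t\ll0$ and $K_t=I$ for $t\gg0$. Then for each
$s\geq0$ the groups $E^\infty_{s,t}$ are the quotients of the finite filtration
of $H^s(X/Z;Y)$ by the kernels of the restriction maps. For infinite
filtrations, convergence requires further hypotheses, here as in \cite{BJT}.

The regrading ${}'E^{r+1}_{s,t}:=E^r_{s+t,t}$ makes the first page an $E^2$-page
of total degree $s+t$, with $d^2:{}'E^2_{s,t}\to{}'E^2_{s-2,t+1}$. This is the
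convention of \cite[Theorem 4.5]{BJT}.
\end{para}

\section{Truncating the coefficients or the source}\label{strunc}

Theorems A and B are two descriptions of the fibers in the same tower.

\begin{defn}\label{drel}
For a homomorphism $\omega:Y\to Y'$ of objectwise fibrant abelian group objects,
the \emph{relative cohomology} is $H^s(X/Z;\omega):=H^s(X/Z;\hFib\omega)$. The
homotopy fiber is taken over the zero section, using path objects over $Z$. Since
$T_I(X,-)=\map_I(\theta_IX,-)$ preserves limits and cotensors,
\[
H^s(X/Z;\omega)=\pi_s\hFib\big(T_I(X,Y)\to T_I(X,Y')\big).
\]
The \emph{cohomology of a map} $\eta:X'\to X$ of objectwise cofibrant diagrams is
\[
H^s(\eta;Y):=\pi_s\hFib\big(T_I(X,Y)\to T_I(X',Y)\big).
\]
Given a filtration $(I_t)$, let $\omega_t$ and $\eta_t$ be the maps $\omega_J$
and $\eta_J$ for $J=I_{t-1}$, regarded as maps of $I_t$-diagrams.
\end{defn}

In \cite{BJT} these groups are computed from the strict Kan extensions of
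suitably fibrant or cofibrant replacements. We have used the homotopy Kan
extensions directly, so no replacements need to be chosen.

\begin{prop}\label{ptrunc}
For any subcategory $J\subseteq I$, each of the maps
\[
T_I(X,Y)\to T_I(X,\sigma_JY),\qquad T_I(X,Y)\to T_I(\theta_JX,Y)
\]
is naturally weakly equivalent to the restriction $T_I(X,Y)\to T_J(X,Y)$.
\end{prop}

\begin{proof}
Put $P=\theta_IX$. By Lemma \ref{lbar}(a), the first map is the composite
\[
\map_I(P,Y)\longrightarrow\map_I(P,\sigma_IY)\longrightarrow\map_I(P,\sigma_JY).
\]
The left arrow is $T_I(X,\omega_I)$, a weak equivalence by parts (c) and (d) of
the lemma. The right arrow is the restriction $T_I(P,Y)\to T_J(P,Y)$. By (c) and
(d) again, $\eta_I:P\to X$ lets us replace $P$ by $X$.

Dually, with $Q=\sigma_IY$, the second map is the composite
\[
\map_I(X,Q)\longrightarrow\map_I(\theta_IX,Q)\longrightarrow\map_I(\theta_JX,Q).
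\]
This is a weak equivalence followed by the restriction $T_I(X,Q)\to T_J(X,Q)$,
and $\omega_I$ lets us replace $Q$ by $Y$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Take $K_t=I_t$ in Proposition \ref{ptow}, and apply Proposition \ref{ptrunc} to
$I_{t-1}\subseteq I_t$. This gives both spectral sequences.

For the product formula, suppose that $I_{t-1}$ is full in $I_t$ and that no
arrow leaves it. Let $K\subseteq I_t$ be any subcategory containing the full
subcategory on the objects outside $I_{t-1}$. A chain of $I_t$ which is not in
$K$ meets $I_{t-1}$, and therefore ends there. On $I_{t-1}$, the map
$\hFib\omega_t\to Z$ is a weak equivalence by Lemma \ref{lbar}(d). So
Lemma \ref{lbar}(b), with coefficients $\hFib\omega_t$, gives
\begin{equation}\label{eexc}
H^s((X/Z)|_{I_t};\omega_t)\cong H^s((X/Z)|_K;\omega_t|_K).
\end{equation}
For the filtration by degree, take $K$ to be the discrete category on the
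objects of degree $t$. Then $T_K=\prod_{j\in K}\map_j$, and the formula follows.
\end{proof}

\begin{remark}
An orderable cover $\{J_t\}$ in the sense of \cite[Definition 2.1]{BJT} gives the
filtration $I_t=\bigcup_{u\leq t}J_u$. We have allowed it to be unbounded in
either direction, so left- and right-orderable covers are both included. Taking
$K=J_t$ in \eqref{eexc} gives the form of the first page in
\cite[Theorem 4.5]{BJT}.
\end{remark}

\section{Local cohomology at an object}\label{sloc}

We now compute the effect of omitting an arbitrary object.

\begin{defn}\label{dloc}
Let $c\in I$, and let $J$ be the full subcategory on the other objects. Put
$L_c:=\theta_JX(c)$ and $M_c:=\sigma_JY(c)$. The \emph{local cohomology} $\cH^I_c$
is the derived space of maps of arrows from $L_c\to X_c$ to $Y_c\to M_c$. In
other words, it is the homotopy pullback of
\[
\map_c(L_c,Y_c)\longrightarrow\map_c(L_c,M_c)\longleftarrow\map_c(X_c,M_c).
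\]
\end{defn}

This is \cite[Definition 8.4]{BJT}. Indeed, $L_c$ is the homotopy colimit of $X$
over the non-identity arrows into $c$. Likewise, $M_c$ is the pullback along
$Z_c\to\operatorname{holim}Z_b$ of $\operatorname{holim}Y_b$, both homotopy limits
being taken over the non-identity arrows $c\to b$.

\begin{para}{The two resolutions}\label{sres}
For the rest of this section $I$ is directed, $S$ is a set of objects with no
arrows between distinct members (for example, a single object), and $J$ is the
full subcategory on the remaining objects. We also regard $S$ as a discrete
subcategory. Put
\[
P:=\theta_IX,\qquad Q:=\sigma_IY.
\]
For $c\in S$, no other member of $S$ has an arrow to or from $c$, so
$\theta_JX(c)=L_c$ and $\sigma_JY(c)=M_c$. By Lemma \ref{lbar}(b), the natural
maps
\[
\psi_c:L_c\to P_c,\qquad \rho_c:Q_c\to M_c
\]
are a cofibration of cofibrant objects and a fibration of fibrant objects,
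respectively. By Lemma \ref{lbar}(d), $P_c\to X_c$ and $Y_c\to Q_c$ are weak
equivalences. Hence $\Sq(\psi_c,\rho_c)$ is a model for $\cH^I_c$.
\end{para}

\begin{lemma}\label{lkey}
For $c\in S$ we have $\zeta_JP(c)\cong L_c$ and $\xi_JQ(c)\cong M_c$. Moreover,
the natural map $\map_J(P,Q)\to T_J(P,Y)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Suppose $b\in J$ receives an arrow from $c$. Then $b$ has no arrow to any
$c'\in S$: the composite $c\to b\to c'$ would force $c'=c$, contradicting
directedness. So every chain starting at $b$ lies in $J$, and
$Q_b=\sigma_JY(b)$. These are the only values of $Q$ which enter into
$\xi_JQ(c)$. By \eqref{ekan}, the map
\[
\lambda:\xi_JQ\longrightarrow\xi_J\sigma_JY\cong\sigma_JY
\]
is therefore an isomorphism at $c$. Dually, $\zeta_JP(c)\cong L_c$.

At $j\in J$, the map $\lambda$ is $\sigma_IY(j)\to\sigma_JY(j)$. This is a weak
equivalence, since both objects are weakly equivalent to $Y_j$ by
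Lemma \ref{lbar}(d). Thus $\lambda$ is an objectwise weak equivalence of
objectwise fibrant diagrams. The functor $\map_I(P,-)=T_I(X,-)$ preserves these
by Lemma \ref{lbar}(c), so
\[
\map_J(P,Q)=\map_I(P,\xi_JQ)\longrightarrow\map_I(P,\sigma_JY)=T_J(P,Y)
\]
is a weak equivalence.
\end{proof}

\begin{prop}\label{psquare}
There is a natural pullback square of simplicial abelian groups
\begin{equation}\label{esquare}
\vcenter{\xymatrix{
\map_I(P,Q)\ar[r]\ar[d] & \prod_{c\in S}\map_c(P_c,Q_c)\ar[d]^{r}\\
\map_J(P,Q)\ar[r]_-{\ell} & \prod_{c\in S}\Sq(\psi_c,\rho_c)
}}
\end{equation}
in which $r$ is a fibration. Consequently there is a natural homotopy fibration
sequence
\begin{equation}\label{emv}
T_I\longrightarrow T_J\times T_S\longrightarrow\prod_{c\in S}\cH^I_c,
\end{equation}
whose first map is restriction.
\end{prop}

\begin{proof}
A map $f:P|_J\to Q|_J$ has adjoints $\zeta_JP\to Q$ and $P\to\xi_JQ$. By
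Lemma \ref{lkey}, their values at $c$ are maps $u_c:L_c\to Q_c$ and
$v_c:P_c\to M_c$. Naturality of $f$ along the composites $a\to c\to b$ gives
$\rho_cu_c=v_c\psi_c$. This defines $\ell$.

To extend $f$ to $I$ is to choose a map $f_c:P_c\to Q_c$ over $Z_c$ for each
$c\in S$. Naturality along the arrows into $c$ says that $f_c\psi_c=u_c$.
Naturality along the arrows out of $c$ says that $\rho_cf_c=v_c$. There are no
other arrows to consider. The same applies with $P\otimes\Delta^k$ in place of
$P$, so \eqref{esquare} is a pullback. The map $r$ is a fibration by SM7.

It follows that $\map_I(P,Q)$ is the kernel of
\[
r-\ell:\ \map_J(P,Q)\times\map_S(P,Q)\longrightarrow
\prod_{c\in S}\Sq(\psi_c,\rho_c).
\]
This map is a fibration, being the composite of $1\times r$, a shearing
automorphism, and a projection with Kan fiber.

It remains to identify the terms. The restriction map
$T_I(P,Y)\to T_J(P,Y)\times T_S(P,Y)$ factors as
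\[
\map_I(P,Q)\longrightarrow\map_J(P,Q)\times\map_S(P,Q)
\longrightarrow T_J(P,Y)\times T_S(P,Y).
\]
The second arrow is a weak equivalence on the first factor by Lemma \ref{lkey}.
On the second factor it is induced by the maps $Q_c\to\sigma_SY(c)=Y_c$, which
are weak equivalences by Lemma \ref{lbar}(d). Finally, $\eta_I:P\to X$ lets us
replace $P$ by $X$, by Lemma \ref{lbar}(c).
\end{proof}

\section{The local spectral sequence}\label{sthird}

Theorem C is the case $I_0=\emptyset$, $S_t=\{c_t\}$ of the following result.

\begin{thm}\label{tloc}
Let $I$ be directed, and let $I_0\subseteq I_1\subseteq\dotsb$ be full
subcategories with union $I$. Suppose that for each $t\geq1$ there are no arrows
between distinct members of the set $S_t$ of objects in $I_t\setminus I_{t-1}$.
Then there is a natural first quadrant spectral sequence abutting to
$H^s(X/Z;Y)$, with
\begin{align*}
E^1_{s,t}&=\prod_{c\in S_t}\pi_{s+1}\cH^{I_t}_c\qquad(t\geq1),\\
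E^1_{s,0}&=H^s((X/Z)|_{I_0};Y)\times\prod_{i\notin I_0}H^s(X_i/Z_i;Y_i).
\end{align*}
It converges if $I_t=I$ for some $t$.
\end{thm}

\begin{proof}
For $t\geq0$, let $K_t$ consist of $I_t$ together with all the other objects of
$I$ and their identities. For $t<0$, let $K_t=\emptyset$. Then for $t\geq0$
\[
T_{K_t}=T_{I_t}\times\prod_{i\notin I_t}\map_i(X_i,Y_i),
\]
which gives the column $t=0$ in Proposition \ref{ptow}. For $t\geq1$, the map
$T_{K_t}\to T_{K_{t-1}}$ is the product of an identity map with
$T_{I_t}\to T_{I_{t-1}}\times T_{S_t}$. By \eqref{emv}, its homotopy fiber is
$\prod_{c\in S_t}\Omega\cH^{I_t}_c$.
\end{proof}

\begin{remark}
The modified tower of \cite[\S5.14]{BJT} corresponds to taking for $I_0$ the full
subcategory on the weakly initial and weakly final objects. The primary tower of
\cite[\S5.4]{BJT} corresponds to taking $K_t=I_t$. By \eqref{esquare}, its fibers
are the products over $c\in S_t$ of the homotopy fibers of
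$\map_c(X_c,Y_c)\to\cH^{I_t}_c$. For $I_0=\emptyset$ this gives a variant of
Theorem C with exactly one column for each object.
\end{remark}

\begin{remark}
In \cite[Definition 5.1]{BJT}, directedness is phrased as the absence of
non-identity endomorphisms, which allows distinct objects to be isomorphic.
Theorem C holds in this generality too. For $S=\{c\}$, the argument of
Lemma \ref{lkey} can then fail only if $c$ is isomorphic to an object of $J$. In
that case $\eta_J$ and $\omega_J$ are weak equivalences at every object, by
Lemma \ref{lbar}(d). So $\cH^I_c\simeq\map_c(X_c,Y_c)=T_S$, and $T_I\to T_J$ is a
weak equivalence by Proposition \ref{ptrunc}. The homotopy fiber of
$T_I\to T_J\times T_S$ is therefore again $\Omega\cH^I_c$.
\end{remark}

\begin{example}
Let $I$ be the commuting square with arrows $4\to2\to1$ and $4\to3\to1$, and order
its objects as $4,1,2,3$. The local cohomology at the first step vanishes. At the
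next three steps it is the derived space of maps
\begin{align*}
&\text{from }X_4\text{ to }Y_1,\\
&\text{from }(X_4\to X_2)\text{ to }(Y_2\to Y_1),\\
&\text{from }(X_4\to X_3)\text{ to }(Y_3\to Y_1),
\end{align*}
respectively. These are the three terms listed in \cite[Example 8.10]{BJT}.
\end{example}

\begin{example}\label{eneed}
We justify Remark \ref{rstate}. If $I$ has a single object $c$, then $L_c$ is
initial and $M_c$ is terminal, so $\cH^I_c$ is contractible. All the cohomology
then comes from the column $t=0$, which therefore cannot be omitted.

Next let $I=(a\to b)$, let $\cC$ be the category of simplicial rational vector
spaces, and let $Z=0$. Let $X$ and $Y$ be constant, with values $\QQ$ and
$K(\QQ,n)$ for some $n\geq3$. Since $X=F_a\QQ$, the cohomology of $X$ has total
dimension $1$. Both $\cH^I_a$ and $\cH^I_b$ are equivalent to $K(\QQ,n)$. A first
page built from these would have total dimension $2$, or $4$ with the column
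$t=0$. Differentials preserve the parity of the total dimension, so no choice of
grading gives the correct abutment. In Theorem C, on the other hand,
$\cH^{I_1}_{c_1}$ is contractible and the first page has total dimension $3$.
\end{example}

\begin{thebibliography}{HRS}

\bibitem[BJT]{BJT}
D.~Blanc, M.W.~Johnson, and J.M.~Turner,
\emph{Local-to-global spectral sequences for the cohomology of diagrams},
J.\ Pure Appl.\ Algebra \textbf{213} (2009), 34--53.
Numbering follows arXiv:0802.4096, in which the introduction is Section~1.

\bibitem[BS]{BS}
D.~Blanc and D.~Sen,
\emph{A spectral sequence for Bredon cohomology}, arXiv:1204.3465.

\bibitem[BK]{BK}
A.K.~Bousfield and D.M.~Kan,
\emph{Homotopy Limits, Completions and Localizations},
Lecture Notes in Math.\ \textbf{304}, Springer, 1972.

\bibitem[CP]{CP}
J.-M.~Cordier and T.~Porter,
\emph{Homotopy coherent category theory},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{349} (1997), 1--54.

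\bibitem[DK]{DK}
W.G.~Dwyer and D.M.~Kan,
\emph{Function complexes for diagrams of simplicial sets},
Indag.\ Math.\ \textbf{45} (1983), 139--147.

\bibitem[G]{Go}
F.~G\"oppl,
\emph{A spectral sequence for spaces of maps between operads},
arXiv:1810.05589 (later version with M.~Weiss).

\bibitem[HRS]{HRS}
P.J.~Haine, M.~Ramzi, and J.~Steinebrunner,
\emph{Fully faithful functors and pushouts of $\infty$-categories},
arXiv:2503.03916.

\bibitem[H]{Hi}
P.S.~Hirschhorn,
\emph{Model Categories and Their Localizations},
Math.\ Surveys Monogr.\ \textbf{99}, Amer.\ Math.\ Soc., 2003.

\bibitem[R]{Ri}
E.~Riehl,
\emph{Categorical Homotopy Theory}, Cambridge Univ.\ Press, 2014.

\bibitem[RV]{RV}
E.~Riehl and D.~Verity,
\emph{The theory and practice of Reedy categories}, arXiv:1304.6871.

\bibitem[S]{Sh}
M.~Shulman,
\emph{Reedy categories and their generalizations}, arXiv:1507.01065.

\end{thebibliography}

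\end{document}
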